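# The Hawkes/G/∞ queue at and near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koops, Saxena, Boxma and Mandjes characterised the infinite-server queue with marked Hawkes input by a fixed-point equation, and proved a Gamma heavy-traffic limit in the Markovian case. They asked what happens for general service times and for heavy-tailed marks. We show that for every kernel with finite mean, their equation is approximated by a scalar ODE, uniformly in time and up to criticality. For arbitrary marks and service times, we give a necessary and sufficient condition for stability at branching ratio one. This proves a threshold predicted by Sornette and settles its boundary case. We then determine the heavy-traffic limits of the stationary queue length for finite-variance and power-law marks.

## 1. Introduction

### 1.1 The model

Immigrant customers arrive as a Poisson process of rate $\lambda>0$. Every customer carries an independent mark distributed as $B\ge0$, where $\mathbb EB=1$. A customer arriving at time $s$ triggers further arrivals at rate $\rho Bh(t-s)$. Here $h$ is a probability density on $(0,\infty)$ and $\rho\in[\frac12,1]$ is the branching ratio. Service times are independent copies of $J$, independent of the arrivals and marks.

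Let $X$ have density $h$, and put
$$\varepsilon=1-\rho,\qquad \bar H(t)=\mathbb P(X>t),\qquad m=\mathbb EX\le\infty,\qquad r(t)=\mathbb E\min(1,X/t),$$
$$G(t)=\mathbb P(J>t),\qquad \tau=\mathbb EJ\in(0,\infty).$$
The marks enter through the functions
$$\varphi(x)=\mathbb Ee^{-xB}-1+x,\qquad k(x)=\frac{\varphi(x)}x,\qquad \psi(x)=\varepsilon x+\varphi(\rho x),\qquad g(x)=x-\psi(x).$$
All functions of time vanish on $(-\infty,0)$, and $*$ denotes convolution.

Let $N_\rho(t)$ be the number of customers at time $t$ in a system started empty. Let $N_\rho=N_\rho(\infty)\le\infty$ be the stationary number, obtained by starting immigration at time $-\infty$. The cluster representation [13] gives the characterisation of [1, Theorem 4.1]: for $0<q\le1$,
$$\mathbb E(1-q)^{N_\rho(t)}=\exp\Big(-\lambda\int_0^t v\Big),\qquad v=qG+(1-qG)\,g(h*v).\tag{1}$$
Here $v(t)=1-\mathbb E(1-q)^{S(t)}$, where $S(t)$ counts the customers in service from one cluster of age $t$. We write $I_\rho(q)=\int_0^\infty v$.

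### 1.2 Previous results

*Stationary heavy traffic.* Theorem 6.6 of [1] gives a Gamma limit for $\varepsilon N_\rho$ when $h$ and $J$ are exponential and $\mathbb EB^2<\infty$. Section 7 of [1] poses general service times and heavy-tailed marks as open problems. Equation (1) has since been extended to multivariate and delayed models [2, 3]. The subsequent stationary Gamma limits [3, 4] are Markovian.

*Other scaling limits.* Jaisson and Rosenbaum [5] and Xu [6] prove non-Markovian diffusion limits on bounded rescaled time intervals. Herrera-Marín [7] obtains a stationary rough square-root limit for a rescaled intensity.

*Criticality.* Suppose $\mathbb P(B>x)\sim cx^{-\alpha}$ and $h(t)\sim c't^{-1-\gamma}$. Talarczyk [8] finds the scaling limits of the cumulative arrival count of the critical process started empty. They change at $\gamma=\alpha-1$, where a nonlinear Volterra equation appears.

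Sornette [9] observes that heavy-tailed marks can make the critical process stationary. He obtains stationarity for $1<\alpha<2$ and $\gamma>\alpha$, and its failure for $\alpha,\gamma\ge2$. By an explicitly heuristic argument, he predicts that the true condition is $1<\alpha<2$ and $\gamma>\alpha-1$, and he leaves the boundary undecided.

For Galton–Watson processes with immigration, the stationarity test is classical [10].

### 1.3 New results

**Theorem 1 (reduction to an ODE).** Suppose $m<\infty$, and let $z$ solve
$$mz'=qG-\psi(z),\qquad z(0)=0 .$$
There is $c_0=c_0(h,G)>0$ and, for every $\delta>0$, a constant $C_\delta=C_\delta(h,G)$ such that
$$\int_0^t|v-z|\le\delta\int_0^tz+C_\delta\,q$$
for every mark law, every $\rho\in[\frac12,1]$, every $t\le\infty$, and every $q\in(0,1]$ with $k(q)\le c_0$.

No smoothness, boundedness or higher moments are assumed.

Call $h$ *almost decreasing* if $ch_0\le h\le Ch_0$ on some interval $[t_*,\infty)$, for a positive nonincreasing function $h_0$ and constants $c,C>0$. Consider the three tests
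$$\text{(T1)}\ \int^\infty k^{-1}(r(t))\,dt<\infty,\qquad \text{(T2)}\ \int^\infty\varphi^{-1}(h(t))\,dt<\infty,\qquad \text{(T3)}\ \int^\infty\varphi^{-1}(G(t))\,dt<\infty .$$

**Theorem 2 (stability at criticality).** Suppose that $h$ is almost decreasing or that $m<\infty$.

1. The stationary arrival process with $\rho=1$ is locally finite if and only if (T1) and (T2) hold. If $m<\infty$, this is equivalent to $\int_0^1x\,\varphi(x)^{-1}dx<\infty$.
2. $N_1<\infty$ almost surely if and only if (T1), (T2) and (T3) hold. Otherwise $N_1=\infty$ almost surely.
3. Assume (T1) and (T2), and put $Z=\int_0^\infty\psi^{-1}(qG(t))\,dt$. For every $\delta\in(0,1)$ there is $q_\delta>0$ such that
$$(1-\delta)Z-\delta\le I_\rho(q)\le(1+\delta)Z+\delta\qquad(q\le q_\delta,\ \tfrac12\le\rho\le1).$$

For example, suppose
$$\mathbb P(B>x)\sim c_Bx^{-\alpha},\quad 1<\alpha<2,\qquad\text{so that}\quad \varphi(x)\sim Ax^\alpha\ \ (x\downarrow0),\quad A=\frac{c_B\Gamma(2-\alpha)}{\alpha-1}.\tag{2}$$
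If $h(t)\asymp t^{-1-\gamma}(\log t)^{-a}$ with $\gamma>0$, the critical process is locally finite exactly when
$$\gamma>\alpha-1,\qquad\text{or}\qquad \gamma=\alpha-1\ \text{ and }\ a>\alpha .$$
If instead $\mathbb P(B>x)=O(x^{-2})$, then $k(x)=O(x\log(1/x))$. Since $r(t)\ge c/t$ for $t\ge1$, (T1) fails. This proves the classification predicted in [9].

**Theorem 3 (heavy traffic).** Let $\rho\uparrow1$. All limits are in distribution.

**(a)** Suppose $b_2=\mathbb EB^2<\infty$, with $h$ and $J$ arbitrary. If $m<\infty$, then $\varepsilon N_\rho$ converges to the Gamma law with shape $2\lambda m/b_2$ and rate $2m/(b_2\tau)$. If $m=\infty$, then $\varepsilon N_\rho\to\lambda\tau$.

**(b)** Suppose (2) holds and put $\beta=\alpha-1$. Suppose that either $h(t)\sim c_ht^{-1-\gamma}$ with $0<\gamma\le1$, or $m<\infty$, in which case put $\gamma=1$. Then the variable listed below converges to a limit $Y$.

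| Case | Conditions | Variable | $-\lambda^{-1}\log\mathbb Ee^{-sY}$ |
|---|---|---|---|
| 1 | $\gamma<\beta$ | $\varepsilon N_\rho$ | $s\tau$ |
| 2 | $\gamma=\beta$ | $\varepsilon N_\rho$ | $\int_0^\infty y_s$ |
| 3 | $\gamma>\beta$, $\int G^{1/\alpha}<\infty$ | $N_\rho$ | $I_1(1-e^{-s})<\infty$ |
| 4 | $\gamma>\beta$, $G(t)\sim c_Gt^{-\alpha}$ | $N_\rho/\log^\alpha(1/\varepsilon)$ | $\beta^{-1}(c_Gs/A)^{1/\alpha}$ |
| 5 | $\gamma>\beta$, $G(t)\sim c_Gt^{-\kappa}$, $1<\kappa<\alpha$ | $\varepsilon^{(\alpha-\kappa)/\beta}N_\rho$ | $(c_Gs)^{1/\kappa}\int_0^\infty(x+Ax^\alpha)^{-1/\kappa}dx$ |

In case 2, $y_s$ is the unique nonnegative solution of
$$y=s\tau K-A\,K*y^\alpha,\tag{3}$$
where $K$ is the Mittag-Leffler density with Laplace transform $\big(1+c_h\gamma^{-1}\Gamma(1-\gamma)\xi^\gamma\big)^{-1}$. This limit is non-degenerate and has mean $\lambda\tau$.

For exponential $h$ and $J$, part (a) is the Gamma limit of [1]. Theorem 1 also gives the following.

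**Corollary 4.** Suppose $m<\infty$ and $\mathbb EJ^2<\infty$. As $q\to0$ and $\rho\to1$, with $\rho=1$ allowed,
$$I_\rho(q)=(1+o(1))\;m\int_0^{q\tau/m}\frac{x\,dx}{\psi(x)} .\tag{4}$$
In particular:

- Under (2), $\displaystyle \mathbb P(N_1>x)\sim\frac{\lambda m^{\alpha-1}\tau^{2-\alpha}}{A(2-\alpha)\Gamma(\alpha-1)}\,x^{-(2-\alpha)}$.
- If $\mathbb P(B>x)\sim c_Bx^{-2}$, then $\mathbb P(N_\rho\le\varepsilon^{-a})\to a^{\lambda m/c_B}$ for $0<a<1$.

We do not treat the conditional intensity, about which [1] also asks. Theorem 2 does not cover infinite-mean kernels that fail to be almost decreasing.

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

We have $k(x)=\int_0^\infty(1-e^{-xb})\mathbb P(B>b)\,db$. Thus $k$ is concave and increases strictly from $0$ to $1$. Set $k^{-1}=\infty$ on $[1,\infty)$. The function $k_\rho(x):=\psi(x)/x=\varepsilon+\rho k(\rho x)$ is also increasing and concave, and
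$$k_\rho(ax)\le ak_\rho(x)\ \ (a\ge1),\qquad \psi'\le2k_\rho,\qquad k\le k_\rho\le1,\qquad k(x)\ge x/3\ \ (x\le1).\tag{5}$$
The last bound follows from Jensen's inequality.

The functions $\psi^{-1}\le\varphi^{-1}$ are concave and vanish at $0$, so they are subadditive. The function $g(x)=1-\mathbb Ee^{-\rho xB}$ is increasing, concave and 1-Lipschitz. We also have
$$\varphi^{-1}(ab)\le a+k^{-1}(b)\qquad(a,b\ge0),\tag{6}$$
because $x=\varphi^{-1}(ab)>a$ implies $k(x)=ab/x\le b$.

Put $w=h*v$ and $f=qG(1-g(w))$. Then (1) reads
$$v=f+g(w)=f+w-\psi(w),\qquad 0\le f\le qG\le v .\tag{7}$$
Let $U_\rho=\delta_0+\sum_{n\ge1}\rho^nh^{*n}$, and let $U=U_1$ be the renewal measure. Iterating $v\le qG+\rho h*v$ gives
$$\max(v,\rho w)\le q\,U_\rho*G,\qquad \max(v,w)\le q\,U*G\le C_0q,\tag{8}$$
where $C_0=(1+\tau)U([0,1])$.

Integrating (7) gives
$$0\le\bar H*v(t)=\int_0^t(v-w)=\int_0^t\big(f-\psi(w)\big).\tag{9}$$
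Consequently
$$\int_0^\infty\psi(w)\le q\tau,\qquad \|v-w\|_1\le2q\tau.\tag{10}$$

**Lemma 5 (comparison).** Let $\mathcal Tx=a+b\,g(h*x)$, where $a\ge0$ and $0\le b\le1$ are functions. Let $v_1,v_2\ge0$ be bounded on $[0,T]$, with $v_2\ge\mathcal Tv_2$. Suppose that at each point of $[0,T]$, either $v_1\le v_2$ or $v_1\le\mathcal Tv_1$. Then $v_1\le v_2$ on $[0,T]$.

*Proof.* The function $d=(v_1-v_2)_+$ satisfies $d\le h*d$. Hence $d\le h^{*n}*d\to0$ on $[0,T]$. ∎

Each cluster is almost surely finite, and the number of clusters contributing to $N_1$ is Poisson with mean $\lambda I_1(1)$. So $N_1$ is either almost surely finite or almost surely infinite. By (1), it is finite exactly when $I_1(q)<\infty$ for one, and then every, $q$.

Local finiteness of the arrivals is equivalent to $N_1<\infty$ for one, and then every, deterministic service time. It is necessary for $N_1<\infty$ with any $J$, because $G$ is positive near $0$.

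## 3. Proof of Theorem 1

Constants in this section depend only on $h$ and $G$. By (5), we can choose $c_0$ so that $k(q)\le c_0$ implies $C_0q\le\frac12$ and $k(C_0q)\le\frac14$. Then $f\ge qG/2$, and
$$g'(x)=\rho\big(1-\varphi'(\rho x)\big)\ge\tfrac14\qquad(0\le x\le C_0q).\tag{11}$$

Let $h_e=\bar H/m$, a probability density, and let $y=h_e*v$. By (9),
$$my'=f-\psi(w),\qquad y(0)=0.\tag{12}$$
We show that $y$ is close to both $v$ and $z$. Fix $t<\infty$ and write $\|\cdot\|$ for the norm of $L^1[0,t]$.

**Step 1: $y$ is close to $v$ and $w$.** The density $h^{*2}$ is lower semicontinuous. It is therefore bounded below by a positive constant on some interval $[a,a+3d]$, and we take $d$ small enough that $G(d)>0$.

It follows that $h^{*2n}$ is a mixture of translates of $j$-fold convolutions of a uniform density, where $j$ is binomial with $n$ trials and a fixed positive success probability. These convolutions are unimodal with maximum $O(j^{-1/2})$. Hence $\|h^{*n}-h^{*n}(\cdot-s)\|_1\to0$ for each $s$, and so
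$$\eta_n:=\|h^{*n}-h_e*h^{*n}\|_1\to0.$$
By (10), $\|v-h^{*n}*v\|\le2nq\tau$. The triangle inequality and (10) now give, for $n\ge1$,
$$\|v-y\|+\|w-y\|\le Cnq+2\eta_n\|v\|.\tag{13}$$

**Step 2: $w\le Cy$ on $[d,\infty)$.** Put $\tilde v=v-f-\frac14h*f$. By (7) and (11), $0\le\tilde v\le v$. Since $w=h*\tilde v+h*f+\frac14h^{*2}*f$, (11) also gives
$$\tilde v=g(w)-\tfrac14h*f\ \ge\ \tfrac1{16}h^{*2}*f+g(h*\tilde v).$$
For $s\in[a+d,a+2d]$ and $x\ge s$,
$$h^{*2}*G(x)\ge c\int_{x-s-d}^{x-s+d}G\ \ge\ c\,d\,G(d)\,G(x-s).$$
Thus $\frac1{16}h^{*2}*f\ge c_1f(\cdot-s)$ for some $c_1\in(0,1]$.

By concavity of $g$, the function $v_1=c_1v(\cdot-s)$ satisfies $v_1\le c_1f(\cdot-s)+g(h*v_1)$. Lemma 5 gives $v_1\le\tilde v\le v$. That is,
$$v(x+s)\ge c_1v(x)\qquad(x\ge0,\ a+d\le s\le a+2d).$$
With $s_2=a+2d$, this and (12) give
$$c\,v(x)\le\int_0^d\bar H(s)\,v(x+s_2-s)\,ds\le my(x+s_2)\le my(x)+s_2\,qG(x).$$
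For $x\ge d$, the bound $v\ge qG$ gives $my(x)\ge qG(x)\int_0^d\bar H$. Since $w\le4g(w)\le4v$, the claim follows.

We also obtain $y(d)\ge cq$ and $my'\ge-w\ge-Cy$ on $[d,\infty)$. So $y$ is positive there.

**Step 3: $y$ is close to $z$.** From $qG-z\le mz'\le qG$ we get $z(d)\ge cq$, $z\le q\tau/m$, and $z>0$ on $[d,\infty)$. On this interval define the locally absolutely continuous function
$$L=\Big|\int_z^y\frac{dx}{k_\rho(x)}\Big| .$$
On $[0,d]$, (5) gives $m|y'-z'|\le qw+\psi(w)+\psi(z)\le C\psi(q)$. Hence $L(d)\le C\psi(q)/k_\rho(cq)\le Cq$.

Almost everywhere on $[d,\infty)$,
$$mL'=\operatorname{sgn}(y-z)\left[qG\Big(\frac1{k_\rho(y)}-\frac1{k_\rho(z)}\Big)-(y-z)+\frac{\psi(y)-\psi(w)}{k_\rho(y)}-\frac{qG\,g(w)}{k_\rho(y)}\right].$$
The first term contributes at most $0$, since $k_\rho$ is increasing. Step 2 and (5) give
$$|\psi(y)-\psi(w)|\le Ck_\rho(y)|y-w|,\qquad g(w)\le Cy\le3Ck_\rho(y).$$
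Therefore
$$mL'\le-|y-z|+C|y-w|+CqG .$$
Integrating, and using $|y-z|\le Cq$ on $[0,d]$, we get $\|y-z\|\le Cq+C\|y-w\|$. With (13), this gives
$$\|v-z\|\le Cnq+C\eta_n\big(\|z\|+\|v-z\|\big).$$
Choose $n$ with $C\eta_n\le\delta/(1+\delta)$ and absorb the last term. The case $t=\infty$ follows by monotone convergence. ∎

## 4. Proof of Theorem 2

In §§4.1–4.3, $h$ is almost decreasing. Put $u=\varphi^{-1}(h_0)$. Then $u$ is nonincreasing, $h_0=u\,k(u)$, and (T2) says that $\int^\infty u<\infty$.

**Lemma 6.** Assume (T2). If $\int^\infty k^{-1}(ar(t))\,dt$ is finite for one $a>0$, it is finite for all $a>0$.

*Proof.* By (T2), $\bar H(t)\le C\int_t^\infty u\,k(u)=o\big(k(u(t))\big)$. Since $tr(t)=\int_0^t\bar H$, we have $r(Mt)\le r(t)/M+\bar H(t)$ for $M\ge1$.

Given $a'>a$, take $M=2a'/a$. For large $t$ we get $a'r(Mt)\le\max\{ar(t),k(u(t))\}$. Hence $k^{-1}(a'r(Mt))\le k^{-1}(ar(t))+u(t)$. ∎

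We will twice use the following fact. If $\ell(s)=as/t$ on $[0,t]$, then
$$h*\ell(s)=\ell(s)-\frac at\,\mathbb E\min(X,s)\ \ge\ \ell(s)-a\,r(t)\qquad(0\le s\le t).\tag{14}$$

### 4.1 The upper bound in part 3

Assume (T1) and (T2). Put $\zeta=\psi^{-1}(qG)$ and $V(t)=\int_0^tv$. Fix $\delta\in(0,\frac14)$ and let $T$ be large.

Let $\chi$ rise linearly from $0$ to $1$ on $[(1-\delta^2)T,T]$, equal $1$ on $[T,(1+\delta)T]$, and vanish elsewhere. Multiply $\psi(w)\le qG+w-v$ by $\chi$ and integrate:
$$\int_T^{(1+\delta)T}\psi(w)\le(\delta+\delta^2)T\,qG((1-\delta)T)+\int_0^\infty v(s)\,\mathbb E[\chi(s+X)-\chi(s)]\,ds .$$
The expectation is at most

- $CTh_0(T/4)$ for $s\le T/2$;
- $\delta^{-2}r(T)$ for $T/2<s<T$;
- $0$ for $s\ge T$.

Let $W$ be the average of $w$ over $[T,(1+\delta)T]$, and let $D=V(T)-V(T/2)$. Jensen's inequality gives
$$\psi(W)\le(1+\delta)\,qG((1-\delta)T)+C\delta^{-1}V(T)h_0(T/4)+\delta^{-3}r(T)D/T .$$
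By concavity of $\psi^{-1}$ and $\varphi^{-1}$, together with (6),
$$W\le(1+\delta)\zeta((1-\delta)T)+C_\delta(1+V(T))\,u(T/4)+\delta D/T+k^{-1}(\delta^{-4}r(T)).$$

Apply this with $T=T_j=(1+\delta)^jT_0$, multiply by $\delta T_j$, and sum over $0\le j<n$. The functions $\zeta,u,r$ are nonincreasing, and each point lies in at most $2/\delta$ of the intervals $(T_j/2,T_j)$. Using $v\le qG+w$ and (8), we obtain
$$V(T_n)\le(C_0T_0+\tau)q+\frac{(1+\delta)^2}{1-\delta}Z+2\delta V(T_n)+\eta\,\big(1+V(T_n)\big).$$
Here $\eta$ does not depend on $n,q,\rho$. It tends to $0$ as $T_0\to\infty$, by (T1), (T2) and Lemma 6.

Choose $T_0$ so that $\eta\le\delta$, and then $q$ so that $(C_0T_0+\tau)q\le\delta$. Since $V(T_n)$ is finite, we may rearrange and let $n\to\infty$:
$$(1-3\delta)I_\rho(q)\le\frac{(1+\delta)^2}{1-\delta}Z+2\delta .$$
As $\delta$ is arbitrary, this is the upper bound.

### 4.2 The lower bound in part 3

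Let $\ell$ be as in (14), with $a\le1$. On $[0,t]$ we have $h*\ell\le a$, so
$$qG+(1-qG)g(h*\ell)\ge\ell-ar(t)-\psi(a)+(1-a)qG(t).$$
By Lemma 5, $v(t)\ge a$ whenever $ar(t)+\psi(a)\le(1-a)qG(t)$.

Let $q$ be so small that $\varphi^{-1}(q)\le\delta$, and take $a=(1-2\delta)\zeta(t)\le\delta$. Then $\psi(a)\le(1-2\delta)qG(t)$. If $r(t)\le\delta k(\zeta(t))$, then also $ar(t)\le\delta qG(t)$, and hence $v(t)\ge(1-2\delta)\zeta(t)$.

At all other times,
$$\zeta(t)\le\min\{\varphi^{-1}(q),\,k^{-1}(r(t)/\delta)\}.$$
By Lemma 6 and dominated convergence, the integral of the right side tends to $0$ as $q\to0$. This proves part 3.

Taking $J\equiv1$ in part 3 shows that (T1) and (T2) imply local finiteness.

### 4.3 Local finiteness implies (T1) and (T2)

Take $\rho=q=1$ and $J\equiv t_0:=t_*+1$. Then $v=1$ on $[0,t_0)$, $v=g(h*v)$ on $[t_0,\infty)$, and $\int v<\infty$.

**Step 1.** We claim that, for some $c_2>0$,
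$$v(t)\ge\frac{c_2\,h_0(t)}{r(t)+k(u(t))}\qquad(t\ge t_0).\tag{15}$$
Fix $t$ and call the right side $a$. Then $a\le c_2u(t)\le c_2u(t_0)$. For small $c_2$ we therefore have
$$a\le\tfrac12,\qquad ar(t)\le c_2h_0(t),\qquad \varphi(2a)\le\min\{a,\,2c_2h_0(t)\}.$$
Let $\ell=1$ on $[0,t_0)$ and $\ell(s)=as/t$ on $[t_0,t]$. For $s\in[t_0,t]$, (14) gives
$$h*\ell(s)\ge\ell(s)-ar(t)+\tfrac12\int_0^1h(s-x)\,dx\ \ge\ \ell(s)+\varphi(2a).$$
The last step holds for small $c_2$, because the integral is at least $ch_0(t)$. Since $\ell(s)+\varphi(2a)\le2a$, we get $g(h*\ell(s))\ge\ell(s)$. Lemma 5 proves (15).

By (15), $v$ is bounded away from $0$ on bounded intervals. Moreover,
$$v(t)\ge\tfrac12c_2\,u(t)\quad\text{whenever }k(u(t))\ge r(t),\tag{16}$$
$$\bar H(t)\le C\big(r(t)+k(u(t))\big)\int_t^\infty v=o\big(r(t)+k(u(t))\big).\tag{17}$$

**Step 2.** Let $p(s)=\mathbb E[X/(X+s)]$ for $s\ge0$. This function is convex and decreasing, and $r/2\le p\le r\le1$. We have
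$$\mathbb E[X;X\le s]=s\big(r(s)-\bar H(s)\big),\qquad -p'(s)\ge\frac{\mathbb E[X;X\le s]}{4s^2}.$$
Convexity therefore gives
$$h*p(s)-p(s)\ge-p'(s)\,\mathbb E[X;X\le s]-\bar H(s)p(s)\ge\tfrac14\big(r(s)-\bar H(s)\big)^2-\bar H(s)r(s).$$
By (17), there is $t_1\ge t_0$ such that
$$h*p(s)\ge p(s)+p(s)^2/8\qquad\text{if } s\ge t_1\text{ and }k(u(s))<r(s).\tag{18}$$

Put $\theta_0=\inf_{[0,t_1]}v>0$ and $c_3=\min(1/32,c_2/2)$. Fix $t$, and let $\theta\in(0,\theta_0]$ satisfy $k(\theta p(t))\le c_3p(t)$. Since $k(x)/x$ is nonincreasing, $k(\theta p(s))\le c_3p(s)$ for all $s\le t$. We check the hypothesis of Lemma 5 for $\theta p$ at each $s\le t$.

- If $s\le t_1$, then $\theta p\le\theta_0\le v$.
- If $s>t_1$ and $k(u)\ge r$, then $k(\theta p)\le c_3k(u)\le k(c_3u)$. So $\theta p\le c_3u\le v$, by (16).
- Otherwise (18) applies. Since $\varphi(2\theta p)\le4\theta p\,k(\theta p)\le\theta p^2/8$,
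$$g(h*\theta p)\ge\theta p+\theta p^2/8-\varphi(2\theta p)\ge\theta p .$$

Thus $v(t)\ge\theta p(t)$. Taking the largest admissible $\theta$,
$$v(t)\ge\min\{\theta_0p(t),\,k^{-1}(c_3p(t))\}.$$
The right side is nonincreasing and integrable, so it is $o(1/t)$. But $p(t)\ge c/t$ for $t\ge1$, so the minimum is eventually its second entry. Hence
$$\int^\infty k^{-1}(c_3r(t)/2)\,dt<\infty.\tag{19}$$

**Step 3.** At each $t\ge t_0$, either $u\le k^{-1}(c_3r/2)$ or $r\le2k(u)/c_3$. In the second case (15) gives $u\le Cv$. So (19) implies (T2), and Lemma 6 then gives (T1).

### 4.4 Finite-mean kernels, and part 2

Now let $m<\infty$, with $h$ otherwise arbitrary. Then $r(t)\sim m/t$. By Fubini's theorem, (T1) is equivalent to $\int_0^1dx/k(x)<\infty$. It implies (T2), because (6) gives $\varphi^{-1}(h(t))\le th(t)+k^{-1}(1/t)$.

The exponential density with mean $m$ is almost decreasing, and it gives the same function $z$ as $h$ does. Apply Theorem 1 to both kernels. For any $\delta>0$ and small $q$, each of the two values of $I_\rho(q)$ is at most $1+\delta$ times the other, plus $C_\delta q$. So parts 1 and 3 transfer from the exponential kernel to $h$.

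Finally, for either class of kernels, $N_1<\infty$ requires local finiteness, and hence (T1) and (T2). Given these, part 3 shows that $N_1<\infty$ if and only if $\int\varphi^{-1}(qG)<\infty$ for small $q$. This is (T3), because $q\varphi^{-1}(G)\le\varphi^{-1}(qG)\le\varphi^{-1}(G)$. ∎

## 5. Proof of Theorem 3

For a normalisation $a_\varepsilon\to0$ and $s>0$, take $q=1-e^{-sa_\varepsilon}\sim sa_\varepsilon$. Then $\mathbb Ee^{-sa_\varepsilon N_\rho}=e^{-\lambda I_\rho(q)}$. By the continuity theorem, it suffices to show that $I_\rho(q)$ has the stated limit, and that this limit vanishes as $s\downarrow0$.

We use three standard results.

- **Key renewal theorem.** If $m=\infty$, then $U*G(t)\to0$.
- **Strong renewal theorem** (Doney; Vatutin and Topchii; see [11]). If $h(t)\sim c_ht^{-1-\gamma}$ with $0<\gamma<1$, then $U((t,t+1])\sim ct^{\gamma-1}$.
- **Prokhorov's local limit theorem** [12, §4.4]. If normalised sums of i.i.d. variables with a density converge in law to a stable law, they converge in total variation.

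Under the hypothesis of the strong renewal theorem, split $U*G(t)$ at $t/2$ and use $G(t)\le\tau/t$. This gives
$$U*G(t)\le C(1+t)^{\gamma-1}.\tag{20}$$

### 5.1 The Gamma limit

Take $q\sim s\varepsilon$ and put $z_\varepsilon(x)=z(x/\varepsilon)/\varepsilon$. Then $\int z_\varepsilon=\int z$, the functions $z_\varepsilon$ are uniformly bounded, and
$$mz_\varepsilon(x)=\frac q\varepsilon\int_0^{x/\varepsilon}G-\int_0^x\varepsilon^{-2}\psi(\varepsilon z_\varepsilon).$$
We have $\varepsilon^{-2}\psi(\varepsilon y)\to y+b_2y^2/2$ locally uniformly. By Gronwall's inequality, $z_\varepsilon(x)\to z_0(x)$ for $x>0$, where
$$mz_0'=-z_0-b_2z_0^2/2,\qquad z_0(0)=s\tau/m.$$
Since $\psi(y)\ge\varepsilon y$,
$$\int_x^\infty z_\varepsilon\le mz_\varepsilon(x)+\frac q\varepsilon\int_{x/\varepsilon}^\infty G\ \longrightarrow\ mz_0(x),$$
which is small for large $x$. Theorem 1 now gives
$$I_\rho(q)\to\int_0^\infty z_0=m\int_0^{s\tau/m}\frac{dy}{1+b_2y/2}=\frac{2m}{b_2}\log\Big(1+\frac{b_2\tau s}{2m}\Big).$$

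Theorem 1 is uniform in the mark law. The same proof therefore allows $B$ to depend on $\rho$, provided the variables $B^2$ are uniformly integrable and $\mathbb EB^2\to b_2$.

### 5.2 The deterministic limits

Take $q\sim s\varepsilon$, and put $\alpha=2$ in the finite-variance case. In both cases $\varphi(x)\le Cx^\alpha$ for all $x\ge0$.

Let $R=U_\rho*G$, so that $\int R=\tau/\varepsilon$. Integrating (7) gives $\varepsilon I_\rho(q)=\int f-\int\varphi(\rho w)$. By (8),
$$I_\rho(q)=s\tau+o(1)+O\Big(\varepsilon^{\alpha-1}\int R^\alpha\Big).$$
For any $M>0$,
$$\varepsilon^{\alpha-1}\int R^\alpha\le\varepsilon^{\alpha-1}\int_0^M(U*G)^\alpha+\tau\varepsilon^{\alpha-2}\sup_{t\ge M}\big(U*G(t)\big)^{\alpha-1}.$$

If $\alpha=2$ and $m=\infty$, let $\varepsilon\to0$ and then $M\to\infty$. The right side vanishes by the key renewal theorem.

If $\gamma<\beta$, take $M=\varepsilon^{-1/\gamma}$. By (20), the right side is $O\big(\varepsilon^\beta\log(1/\varepsilon)+\varepsilon^{\beta/\gamma-1}\big)\to0$.

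This completes part (a) and case 1.

### 5.3 The boundary case $\gamma=\beta$

Take $q\sim s\varepsilon$ and $T=\varepsilon^{-1/\gamma}$, so that $T/\varepsilon=T^\alpha$. Define
$$v_\varepsilon(t)=Tv(Tt),\quad w_\varepsilon(t)=Tw(Tt),\quad f_\varepsilon(t)=T^\alpha f(Tt),\quad D_\varepsilon=T^\alpha\varphi(\rho w_\varepsilon/T).$$
By (7), $v=U_\rho*(f-\varphi(\rho w))$. Hence
$$v_\varepsilon=K_\varepsilon*(f_\varepsilon-D_\varepsilon).$$
Here $K_\varepsilon$ is the law of $(X_1+\dots+X_\nu)/T$, where the $X_i$ are independent copies of $X$, and $\nu$ is independent of them with $\mathbb P(\nu=n)=\varepsilon\rho^n$.

Let $\Sigma$ be an independent variable whose law is the stable limit of $n^{-1/\gamma}(X_1+\dots+X_n)$. By Prokhorov's theorem, $K_\varepsilon$ is within $o(1)$ in total variation of the law of $(\varepsilon\nu)^{1/\gamma}\Sigma$. The variable $\varepsilon\nu$ converges in law to a standard exponential, and dilation is continuous in $L^1$. Hence $K_\varepsilon\to K$ in total variation.

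The functions $f_\varepsilon$ concentrate at $0$ and have mass tending to $s\tau$. By (10), $\|D_\varepsilon\|_1$ is bounded. Therefore
$$v_\varepsilon=s\tau K-K*D_\varepsilon+o(1)\qquad\text{in }L^1(0,\infty).\tag{21}$$

By the Kolmogorov–Riesz criterion, the family $K*D_\varepsilon$ is relatively compact in $L^1_{\rm loc}$. Also $0\le v_\varepsilon\le s\tau K+o(1)$, with the error small in $L^1$. So every sequence $\varepsilon\to0$ has a subsequence along which $v_\varepsilon\to y$ in $L^1$ for some $y\ge0$. By (10), we may assume that $w_\varepsilon\to y$ almost everywhere.

By (8) and (20), $w_\varepsilon(t)\le Ct^{\gamma-1}$. Hence $D_\varepsilon(t)\le Ct^{\alpha(\gamma-1)}=Ct^{\gamma^2-1}$, which is locally integrable. So $D_\varepsilon\to Ay^\alpha$ in $L^1_{\rm loc}$, and (21) shows that $y$ solves (3).

For uniqueness, note that every nonnegative solution is at most $s\tau K(t)\le Ct^{\gamma-1}$. The absolute difference $\Delta$ of two solutions therefore satisfies
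$$\Delta(t)\le C\int_0^t(t-x)^{\gamma-1}x^{\gamma(\gamma-1)}\Delta(x)\,dx .$$
Iteration gives
$$\Delta(t)\le C^{n+1}t^{\gamma-1+n\gamma^2}\prod_{j=1}^n\mathrm{Beta}(\gamma,j\gamma^2)\longrightarrow0 .$$
Hence $I_\rho(q)=\int v_\varepsilon\to\int y_s$.

Finally, $\int y_s=s\tau-A\int y_s^\alpha$, and $0<\int y_s^\alpha\le(s\tau)^\alpha\int K^\alpha<\infty$. So the limit law is proper, has mean $\lambda\tau$, and is not a point mass.

### 5.4 The cases with $\gamma>\beta$

For $\beta<\gamma'<\gamma$ we have $r(t)=O(t^{-\gamma'})$, so (T1) holds. Test (T2) holds because $(1+\gamma)/\alpha>1$, or by §4.4 if $m<\infty$.

*Case 3.* Give each non-immigrant of the critical system an independent uniform label on $(0,1)$. Delete those with label greater than $\rho$, together with their descendants. This realises $N_\rho\uparrow N_1$. By Theorem 2, $N_1$ is finite.

In cases 4 and 5, Theorem 2(3) reduces the problem to finding the limit of $Z$. Put $T=\varepsilon^{-1/\beta}$, and note that
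$$\psi^{-1}(y)\le\min\{y/\varepsilon,\ Cy^{1/\alpha}\}\qquad(y\le1).\tag{22}$$

*Case 4.* Here $q\sim s\log^{-\alpha}(1/\varepsilon)$. By (22), the range $t>T$ contributes $O(q)$ to $Z$. The range $t\le T$ contributes at most
$$\int_0^T\varphi^{-1}(qG)\sim(c_Gq/A)^{1/\alpha}\log T\longrightarrow\beta^{-1}(c_Gs/A)^{1/\alpha}.$$

For the lower bound, fix $\delta\in(0,1)$, let $t\le T^{1-\delta}$, and put $x=\varphi^{-1}(qG(t))$. Then $Tx\ge cq^{1/\alpha}T^\delta\to\infty$, so $\varepsilon=o(k(x))$ uniformly in $t$. Thus $\psi(x)\le(1+o(1))qG(t)$, and hence $\psi^{-1}(qG(t))\ge(1-o(1))x$. Integrating over $t\le T^{1-\delta}$ gives $1-\delta$ times the same limit. Now let $\delta\to0$.

*Case 5.* Here $q\sim sT^{\kappa-\alpha}$. With $\Psi(x)=x+Ax^\alpha$, we have
$$T^\alpha\psi(x/T)\to\Psi(x),\qquad T^\alpha qG(Tt)\to c_Gs\,t^{-\kappa}.$$
By (22), $T\psi^{-1}(qG(Tt))\le C\min(t^{-\kappa},t^{-\kappa/\alpha})$, which is integrable. Dominated convergence and Fubini's theorem give
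$$Z\to\int_0^\infty\Psi^{-1}(c_Gs\,t^{-\kappa})\,dt=(c_Gs)^{1/\kappa}\int_0^\infty\Psi(x)^{-1/\kappa}dx .$$
This completes the proof. ∎

## 6. Proof of Corollary 4

Put $\hat z(t)=z(t)+\frac qm\int_t^\infty G$. Then $m\hat z'=-\psi(z)$ and $\hat z(0)=q\tau/m$. Since $\int\psi(z)<\infty$ and $\hat z-z\to0$, the function $\hat z$ decreases to $0$. A change of variables gives
$$Q:=m\int_0^{q\tau/m}\frac{dx}{k_\rho(x)}=\int_0^\infty z\,\frac{k_\rho(z)}{k_\rho(\hat z)}\,dt .$$
By (5), the last integrand is at most $z$ and at least $z^2/\hat z\ge z-(\hat z-z)$. Hence
$$Q\le\int_0^\infty z\le Q+\frac{q\,\mathbb EJ^2}{2m}.$$
Also $Q/q\ge\tau/k_\rho(q\tau/m)\to\infty$. So Theorem 1 gives (4).

Under (2) and with $\rho=1$, formula (4) gives
$$1-\mathbb Ee^{-sN_1}\sim\frac{\lambda m^{\alpha-1}(\tau s)^{2-\alpha}}{A(2-\alpha)}\qquad(s\downarrow0).$$
The tail asymptotics follow from Karamata's Tauberian theorem [14, Corollary 8.1.7].

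If $\mathbb P(B>x)\sim c_Bx^{-2}$, then $k(x)\sim c_Bx\log(1/x)$. Take $q=\varepsilon^a$. The range $x\le\varepsilon$ contributes at most
$$m\int_0^\varepsilon\frac{dx}{\varepsilon+cx\log(1/\varepsilon)}=o(1)$$
to $Q$. On the remaining range, $k_\rho(x)\sim c_Bx\log(1/x)$ uniformly. Hence $Q\to(m/c_B)\log(1/a)$, and
$$\mathbb E(1-\varepsilon^a)^{N_\rho}\to a^{\lambda m/c_B}.$$
For $0<a_1<a<a_2<1$,
$$\mathbb E(1-\varepsilon^{a_1})^{N_\rho}-o(1)\le\mathbb P(N_\rho\le\varepsilon^{-a})\le\mathbb E(1-\varepsilon^{a_2})^{N_\rho}+o(1).$$
Letting $\varepsilon\to0$ and then $a_1,a_2\to a$ completes the proof. ∎

## References

1. D. T. Koops, M. Saxena, O. J. Boxma, M. Mandjes, *Infinite-server queues with Hawkes input*, J. Appl. Probab. 55 (2018); arXiv:1707.02196.
2. R. Karim, R. J. A. Laeven, M. Mandjes, *Exact and asymptotic analysis of general multivariate Hawkes processes and induced population processes*, arXiv:2106.03560.
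3. J. Baars, R. J. A. Laeven, M. Mandjes, *Delayed Hawkes birth-death processes*, arXiv:2306.12812.
4. R. Karim, R. J. A. Laeven, M. Mandjes, *Markovian multivariate Hawkes population processes: efficient evaluation of moments*, arXiv:2506.08775.
5. T. Jaisson, M. Rosenbaum, *Limit theorems for nearly unstable Hawkes processes*, Ann. Appl. Probab. 25 (2015), 600–631.
6. W. Xu, *Diffusion approximations for self-excited systems with applications to general branching processes*, arXiv:2101.01288.
7. M. Herrera-Marín, *Learning the exogenous rate but not the distance to criticality in nearly unstable heavy-tailed Hawkes processes*, arXiv:2609.38268.
8. A. Talarczyk, *A generalized central limit theorem for critical marked Hawkes processes*, arXiv:2504.11612; *Large time behavior of critical marked Hawkes processes with heavy tailed marks and related branching particle systems*, arXiv:2605.02420.
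9. D. Sornette, *Critical Hawkes processes with random fertilities: stationarity in law beyond infinite mean activity*, arXiv:2605.24595.
10. J. H. Foster, J. A. Williamson, *Limit theorems for the Galton–Watson process with time-dependent immigration*, Z. Wahrsch. Verw. Gebiete 20 (1971).
11. F. Caravenna, R. Doney, *Local large deviations and the strong renewal theorem*, Electron. J. Probab. 24 (2019), no. 72.
12. I. A. Ibragimov, Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.
13. A. G. Hawkes, D. Oakes, *A cluster process representation of a self-exciting process*, J. Appl. Probab. 11 (1974), 493–503.
14. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.
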